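\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Luloc}{L^1_{\mathrm{loc}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\title[Degenerate parabolic cubics and Siegel disks]{On degenerate parabolic cubic polynomials and the size of Siegel disks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each slice of cubic polynomials having a fixed point of Siegel or parabolic multiplier $\lambda$ carries a measure $\mu_\lambda$, defined from the size of the Siegel disk or of the parabolic point.
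Chéritat proved that $\mu_{\exp(2\pi i p_n/q_n)}$ tends to $\mu_{\exp(2\pi i\theta)}$ when $p_n/q_n$ are the convergents of a bounded type irrational $\theta$.
We give a short proof, which works for all Brjuno numbers.
It uses neither the Zakeri curve, nor the corresponding result for quadratic polynomials, nor potential theory.
They are replaced by one observation: if the leading parabolic coefficient is abnormally small, an exponentially small perturbation cancels it, so the parameter is exponentially close to one of the $q_n$ degenerate parameters.
\end{abstract}

\maketitle

\tableofcontents

\section*{Credits}

The measures $\mu_\lambda$ and the convergence theorem for bounded type numbers are due to Chéritat \cite{Che20}, who developed part of his proof with Zidane.
Lemma~\ref{lem:roots} and the upper bound (Proposition~\ref{prop:upper}) are also in \cite{Che20}; the latter goes back to \cite{Jel,Che01}. Both are reproved below.
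Perturbing a polynomial near its filled Julia set and then straightening is a method of Douady and Hubbard \cite{DH}, applied to Siegel disks in \cite{Yoc,BC}.
The form we use, composition with a cut-off perturbation of the identity, is Shishikura's \cite{Shi}.
The contribution of this note is the choice of the perturbation and the resulting lower bound (Proposition~\ref{prop:lower}), which we have not found in the literature.

\section*{Structure of the document}

Section~\ref{sec:norm} fixes the family of polynomials.
Sections~\ref{sec:siegel} and~\ref{sec:parabo} define $\mu_\lambda$ for Siegel and parabolic multipliers.
Section~\ref{sec:limits} states the theorem, deduces it from an upper and a lower bound at a fixed parameter, and then proves these two bounds.

\section{Normalisation}\label{sec:norm}

As in \cite{Zak,Che20}, for $\lambda,c\in\C^*$ let
\[P_{\lambda,c}(z)=\lambda z\Big(1-\frac{1+1/c}{2}\,z+\frac{1}{3c}\,z^2\Big).\]
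This is the only cubic polynomial that fixes $0$ with multiplier $\lambda$ and has critical points $1$ and $c$. It satisfies
\begin{equation}\label{eq:sym}
P_{\lambda,1/c}(z)=c^{-1}P_{\lambda,c}(cz).
\end{equation}
We write $f^k$ for the $k$-th iterate of a map $f$, and $f(z)^k$ for a power.

\section{Siegel slices}\label{sec:siegel}

Let $\theta$ be irrational, with convergents $p_n/q_n$. Recall that
\[|\theta-p_n/q_n|\le 1/q_n^2\qquad\text{and}\qquad q_{n+2}\ge 2q_n.\]
Assume that $\theta$ is a Brjuno number, i.e.\ $\sum q_n^{-1}\log q_{n+1}<\infty$. Every bounded type irrational is one.
Let $\lambda=e^{2\pi i\theta}$.

By the theorem of Siegel and Brjuno (see \cite[\S11]{Mil}), $P=P_{\lambda,c}$ has a Siegel disk $S$ at $0$.
It is the component containing $0$ of the interior of the filled Julia set, and there is a conformal isomorphism
\[\psi:B(0,r)\to S,\qquad \psi(z)=z+O(z^2),\qquad P(\psi(z))=\psi(\lambda z).\]
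The number $r=r(c)\in(0,\infty)$ is the conformal radius of $S$, and also the radius of convergence of $\psi$.
One defines
\[\mu_\lambda=\Delta(-\log r)\]
in the sense of distributions on $\C^*$.
That $\log r$ is locally integrable, and that $\mu_\lambda$ is a positive measure with compact support in $\C^*$, will come out of the proof.

\section{Parabolic slices}\label{sec:parabo}

Let now $\lambda=e^{2\pi ip/q}$, with $p/q$ in lowest terms. We use the Leau--Fatou theory \cite[\S10]{Mil}.
If $f(z)=\lambda z+O(z^2)$ is a holomorphic germ and $f^q$ is not the identity, then $f^q(z)-z$ vanishes to order $m+1$ at $0$, where $m$ is the number of attracting petals.
The petals form cycles of length $q$, so $q$ divides $m$.
If $f$ is a polynomial of degree at least $2$, each cycle of petals attracts a critical point, and different cycles attract different ones.

We can therefore write
\[P_{\lambda,c}^q(z)=z+C(c)z^{q+1}+O(z^{q+2}),\]
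and $C(c)=0$ exactly when there is more than one cycle of petals. Such a parameter is called \emph{degenerate}.
For the other parameters, $|C(c)|^{-1/q}$ is the \emph{asymptotic size} of the parabolic point.

\begin{lemma}\label{lem:roots}
We have $C(c)=A\prod_{i=1}^q(1-c_i/c)$, with $A\neq0$ and $1/39<|c_i|<39$.
\end{lemma}

\begin{proof}
The function $C$ is a polynomial in $1/c$. Its constant term $A$ is the analogous coefficient for $\lambda z(1-z/2)$. This map has one critical point, so $A\ne0$.
By \eqref{eq:sym}, $C(1/c)=c^qC(c)$. Hence the degree is $q$, and the set of roots is invariant under $c\mapsto1/c$.

Suppose $|c|\ge39$. If $|z|\ge6|c|$ then
\[|P_{\lambda,c}(z)/z|\ge \frac{|z|^2}{3|c|}-|z|-1\ge2.\]
Since $|P_{\lambda,c}(c)|=|c|\,|c-3|/6\ge6|c|$, the critical point $c$ escapes to infinity. So there is only one cycle of petals, and $C(c)\neq0$.
\end{proof}

The measure of the slice is
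\[\mu_\lambda=\Delta\Big(\frac1q\log|C|\Big)=\frac{2\pi}{q}\sum_{i=1}^q\delta_{c_i},\]
the Laplacian being taken on $\C^*$.

\section{Limits of measures}\label{sec:limits}

\subsection{Statement}

From now on $\theta$ is a Brjuno number, $\lambda=e^{2\pi i\theta}$ and $\lambda_n=e^{2\pi ip_n/q_n}$.
Let $C_n$ be the function $C$ associated to $\lambda_n$, and $Z_n$ its set of zeros.

\begin{theorem}\label{thm:main}
For every Brjuno number $\theta$, and in particular for every bounded type irrational,
\[\frac1{q_n}\log|C_n|\longrightarrow-\log r\]
almost everywhere and in $\Luloc(\C^*)$, and $\mu_{\lambda_n}\to\mu_\lambda$ for the weak-$\ast$ topology on measures on $\C$.
\end{theorem}

The proof in \cite{Che20} starts from an upper bound that is uniform in $c$, which requires the continuity of $r$.
It obtains equality at $c=0$ and $c=\infty$ from the quadratic case \cite{Che01}, and propagates it by the maximum principle and the theory of non-thin sets.
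To reach the whole plane, it shows that the support of $\mu_\lambda$ is the set that Zakeri \cite{Zak} proved to be a Jordan curve. This is where bounded type is needed.
We use none of these results: we prove a lower bound directly, one parameter at a time.

Theorem~\ref{thm:main} is a special case of a conjecture of Buff, stated in \cite{Che20}, on the continuity of $\lambda\mapsto\mu_\lambda$ on the closed unit disk. We do not address the full conjecture.
An application of the bounded type case to the bifurcation measure is given in \cite{ACC}.

\subsection{Generalities}

We will need three classical facts.

\smallskip
\noindent\textbf{(A)} \emph{Measurable Riemann mapping theorem} \cite{AB,Ahl}.
Every measurable Beltrami form $\nu$ on $\C$ with $\|\nu\|_\infty<1$ is the Beltrami form of a quasiconformal homeomorphism $H$ of $\C$, unique up to post-composition by an affine map.
If $f:\C\to\C$ is quasiregular and $f^*\nu=\nu$, then $H\circ f\circ H^{-1}$ is holomorphic.

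\smallskip
\noindent\textbf{(B)} \emph{Teichmüller's inequality} \cite[Chapter~III]{Ahl}.
If $h$ is a $K$-quasiconformal homeomorphism of $\C$ fixing $0$ and $1$, and $c\notin\{0,1\}$, then the distance from $c$ to $h(c)$ in the hyperbolic metric of $\C\setminus\{0,1\}$, of curvature $-1$, is at most $\log K$.
(This is the Schwarz lemma for the holomorphic map $t\in\D\mapsto h_t(c)$, where $h_t$ fixes $0,1$ and has Beltrami form $t\nu/\|\nu\|_\infty$, and $\nu$ is the Beltrami form of $h$.)

\smallskip
\noindent\textbf{(C)} \emph{Topological invariants of parabolic points} (see \cite{Cam} and \cite[\S10]{Mil}).
Let $f,\tilde f$ be holomorphic germs fixing $0$, conjugate by an orientation preserving homeomorphism fixing $0$.
If $f'(0)=e^{2\pi ip/q}$ and $f^q$ is not the identity, then $\tilde f$ has the same multiplier and the same number $m$ of attracting petals as $f$.
(Indeed $m+1$ is the fixed point index of $f^q$, and $p/q$ is the rotation number of $f$ on the cyclically ordered petals.)

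\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from two estimates, proved in Sections~\ref{sub:upper} and~\ref{sub:lower}. No uniformity in $c$ is required in either.

\begin{proposition}\label{prop:upper}
For every $c\in\C^*$, $\ \limsup|C_n(c)|^{1/q_n}\le1/r(c)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $c\in\C\setminus\{0,1\}$ and $R>r(c)$. For all large enough $n$,
\[|C_n(c)|\le R^{-q_n}\implies\dist(c,Z_n)<1/q_n.\]
\end{proposition}

Let $v_n=q_n^{-1}\log|C_n|$.
Call $c\notin\{0,1\}$ \emph{good} if $\dist(c,Z_n)\ge1/q_n$ for all large $n$.
By the two propositions, $v_n(c)\to-\log r(c)$ at every good parameter.
The $1/q_n$-neighborhood of $Z_n$ has area at most $\pi/q_n$, and $\sum1/q_n<\infty$. By the Borel--Cantelli lemma, almost every parameter is good.

Next, Lemma~\ref{lem:roots} gives $v_n=a_n+w_n$, where $a_n$ is a constant and $w_n$ is an average of functions $c\mapsto\log|1-b/c|$ with $|b|<39$.
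The parameter $40$ is good and $|w_n(40)|\le\log40$, so $a_n$ is bounded.
On any compact set $X\subset\C^*$, the functions being averaged have uniformly bounded $L^2$ norms. So $v_n$ is bounded in $L^2(X)$.
As it converges almost everywhere, it converges in $L^1(X)$ by Vitali's theorem.

Taking Laplacians, $\mu_{\lambda_n}\to\mu_\lambda$ as distributions on $\C^*$.
The $\mu_{\lambda_n}$ are positive measures of mass $2\pi$ on the compact annulus $1/39\le|c|\le39$, hence so is $\mu_\lambda$.
On this annulus, every continuous function is a uniform limit of functions in $C_c^\infty(\C^*)$. The weak-$\ast$ convergence follows.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sub:upper}

In this section and the next, $c$ is fixed and we write
\[r=r(c),\qquad P=P_{\lambda,c},\qquad P_n=P_{\lambda_n,c}=(\lambda_n/\lambda)P.\]
Let $0<s<t<r$ and
\[F_n(z)=\psi^{-1}\circ P_n\circ\psi(z)=\psi^{-1}\big((\lambda_n/\lambda)\,\psi(\lambda z)\big).\]
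We have $|\lambda_n/\lambda-1|\le2\pi/q_n^2$, and $\psi^{-1}$ is Lipschitz on a neighborhood of the compact set $\psi(\ov B(0,t))$.
So there is a constant $a$ such that, for $n$ large, $F_n$ is defined on $\ov B(0,t)$ and satisfies $|F_n(z)|\le|z|+a/q_n^2$ there.
Once $a/q_n<t-s$, the iterate $F_n^{q_n}$ is thus defined on $\ov B(0,s)$, with values in $B(0,t)$.
Since $\psi'(0)=1$,
\[F_n^{q_n}(z)=z+C_n(c)z^{q_n+1}+O(z^{q_n+2}).\]
Cauchy's inequality gives $|C_n(c)|\le t/s^{q_n+1}$. Take $q_n$-th roots, let $n\to\infty$, and then let $s\to r$.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sub:lower}

Choose a disk $U=B(0,M)$ outside of which $|P_n(z)|=|P(z)|\ge2|z|$.
The open sets $P^{-k}(U)$ decrease, and their intersection is the filled Julia set $\K$ of $P$.
The hypothesis $R>r$ is used only in the following lemma.

\begin{lemma}\label{lem:phi}
There is a smooth function $\phi:\C\to\C$ with compact support in $U$, holomorphic in a neighborhood of $\K$, such that $\phi(z)=z+O(z^2)$ and $\max|\phi|<R$.
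\end{lemma}

\begin{proof}
Let $V_k$ be the component of $P^{-k}(U)$ containing $0$. It is simply connected by the maximum principle.
Let $\psi_k:\D\to V_k$ be the conformal isomorphism with $\psi_k(0)=0$ and $r_k:=\psi_k'(0)>0$.

We claim that $r_k<R$ for some $k$.
Otherwise, by Montel's theorem, a subsequence of $\psi_k$ has a limit $\psi_\infty$ with $\psi_\infty'(0)\ge R$.
For every $j$ we have $|P^j\circ\psi_\infty|\le M$. So $\psi_\infty(\D)$ is a connected open subset of $\K$ containing $0$, and therefore lies in $S$.
The Schwarz lemma for $\psi^{-1}\circ\psi_\infty:\D\to B(0,r)$ gives $R\le r$, a contradiction.

Fix such a $k$. The boundary of $V_k$ does not meet $P^{-k}(U)\supset\K$, so $\K\cap V_k$ is compact.
Take a smooth $\chi:\C\to[0,1]$ with compact support in $V_k$ and equal to $1$ near $\K\cap V_k$.
Set $\phi=r_k\,\chi\,\psi_k^{-1}$ on $V_k$ and $\phi=0$ elsewhere.
\end{proof}

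Let $\kappa=\max|\phi|/R<1$, and let $E$ be the support of $\bar\partial\phi$.
This is a compact subset of $U\setminus\K$, so there is $N$ such that $P^N(E)\cap\ov U=\varnothing$.
None of these objects depends on $n$.
Below, $n$ is a large index for which $|C_n(c)|\le R^{-q_n}$, and we write $q=q_n$.

\subsubsection{Cancelling the coefficient}
Let
\[g_n(z)=z-\frac{C_n(c)}{q}\,\phi(z)^{q+1}\qquad\text{and}\qquad f_n=P_n\circ g_n.\]
The map $g_n$ is holomorphic outside $E$ and is the identity outside $U$. Moreover
\[|g_n(z)-z|\le R\kappa^{q+1},\qquad \|dg_n-I\|\le2\kappa^q\max\|d\phi\|.\]
So for $n$ large, $g_n$ is a $K_n$-quasiconformal diffeomorphism of $\C$, with
\[\log K_n=O(\kappa^{q}).\]
Near $0$ we have $g_n(z)=z-q^{-1}C_n(c)z^{q+1}+O(z^{q+2})$.
Since $\lambda_n^{q+1}=\lambda_n$, the germs $g_n$ and $P_n$ commute modulo $O(z^{q+2})$. Hence
\begin{equation}\label{eq:cancel}
f_n^q(z)=P_n^q\circ g_n^q(z)+O(z^{q+2})=z+O(z^{q+2}).
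\end{equation}

\subsubsection{Straightening}
The maps $f_n$ tend to $P$ locally uniformly, so $f_n^N(E)\cap\ov U=\varnothing$ for $n$ large.
Also $f_n$ maps $\C\setminus U$ into itself. Hence every orbit of $f_n$ visits $E$ at most $N$ times.

Let $\nu_j$ be the Beltrami form of $f_n^j$.
As $f_n$ is holomorphic outside $E$, the dilatation of $\nu_j$ is at most $K_n^N$.
For the same reason, at almost every $z$ the sequence $\nu_j(z)$ is constant after the last visit to $E$ of the orbit of $z$.
Its limit $\nu$ satisfies $f_n^*\nu=\nu$, because $f_n^*\nu_j=\nu_{j+1}$.

By (A) there is a $K_n^N$-quasiconformal homeomorphism $H$ of $\C$ such that $\tilde P=H\circ f_n\circ H^{-1}$ is holomorphic.
We normalise $H$ so that $h=H\circ g_n^{-1}$ fixes $0$ and $1$. Then $H(0)=0$ and
\[\tilde P=H\circ P_n\circ h^{-1}.\]
So $\tilde P$ is a cubic polynomial fixing $0$, with critical points $1$ and $c'=h(c)$.

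\subsubsection{Conclusion}
The germ $f_n^q$ is not the identity, since $\tilde P^q$ is not.
By \eqref{eq:cancel}, $f_n$ has more than $q$ attracting petals at $0$, and its multiplier there is $\lambda_n$.
By (C), the same holds for $\tilde P$. In other words
\[\tilde P=P_{\lambda_n,c'}\qquad\text{and}\qquad c'\in Z_n.\]
The map $h$ is $K_n^{N+1}$-quasiconformal. By (B), the hyperbolic distance from $c$ to $c'$ is at most $(N+1)\log K_n=O(\kappa^{q_n})$.
Near $c$ the hyperbolic and Euclidean metrics are comparable, so
\[\dist(c,Z_n)\le|c-c'|=O(\kappa^{q_n}).\]
This is less than $1/q_n$ for $n$ large.\qed

\begin{remark*}
The same argument reproves the quadratic theorem of \cite{Che01}: the asymptotic size of $\lambda_nz(1-z/2)$ at $0$ tends to the conformal radius $r$ of the Siegel disk of $\lambda z(1-z/2)$.
The upper bound is unchanged.
If the coefficient had modulus at most $R^{-q_n}$ for some $R>r$ and infinitely many $n$, the construction above would produce a quadratic polynomial with more than one cycle of petals, which is impossible.
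\end{remark*}

\end{document}
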